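\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\orl}[1]{\lVert #1\rVert_\psi}

\begin{document}

\title[Persistence exponents for exclusion processes]{Nonequilibrium persistence exponents for the symmetric and asymmetric exclusion processes}
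\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transient persistence exponents of the one-dimensional simple exclusion process exist and are universal. For flat and for curved initial conditions, the probability that the current stays on one side of its mean up to time $T$ is $T^{-\theta+o(1)}$, where $\theta\in(0,\infty)$ is determined by the scaling limit. This limit is Gaussian in the symmetric case, and is the KPZ fixed point for every nonzero asymmetry. The main ingredients are a criterion that transfers persistence exponents through weak convergence with no rate, the continuity of the exponents of the KPZ fixed point in the level, and envelope estimates for the height function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The height function of the simple exclusion process is one of the basic models of a random interface. With symmetric jumps it belongs to the Edwards--Wilkinson (EW) class, and with any nonzero drift it belongs to the Kardar--Parisi--Zhang (KPZ) class.

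Informally, the interface is a path with increments $\pm1$ whose peaks turn into valleys, and whose valleys turn into peaks, at two fixed rates. Its height at the origin records the current of particles through a bond. The typical fluctuations of this height are well understood. Here we study its \emph{persistence}: the probability that it stays above its mean, or below it, during a long time interval. This probability is expected to decay as a power of time, with an exponent that depends on the universality class and on the initial geometry, but not on microscopic details.

We briefly review the literature, and refer to \cite{AS,BMS} for surveys. An exponent is called \emph{stationary} when the interface starts from equilibrium, and \emph{transient} when it starts from a deterministic profile. The results that we use are stated in Section~\ref{s2}.

In 1997, Krug, Kallabis, Majumdar, Cornell, Bray and Sire \cite{Krug} distinguished the two exponents for linear interface equations. For the EW class they obtained the stationary value $3/4$ and a transient value which is numerically close to $1.55$.

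In 1999, Kallabis and Krug \cite{KK} simulated KPZ growth from a flat profile. They found two transient exponents, about $1.2$ and $1.6$, one for each sign of the fluctuation.

Also in 1999, Molchan \cite{Mol} determined the exponent of fractional Brownian motion, which accounts for the value $3/4$. That line of argument extends beyond Gaussian processes, see \cite{AGP}, but it needs stationary increments in time. These are absent in the transient regime.

In 2012, Takeuchi and Sano \cite{TS} measured transient exponents in turbulent liquid crystals. They found about $1.35$ and $1.85$ for flat interfaces, and about $0.8$ for both signs for circular ones.

In 2015, Sakagawa \cite{Sak} proved polynomial upper and lower bounds for a Gaussian lattice interface started flat. In 2017, Dembo and Mukherjee \cite{DM17} showed that its exponent exists and equals that of the scaling limit. Their proof rests on Gaussian comparison, through the continuity theorem of \cite{DM15}. This is the closest earlier result. We know of no proof that a transient exponent exists for a non-Gaussian interface of the EW class, or for any model of the KPZ class.

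In this work we prove existence and universality of the transient exponents for the exclusion process, at every asymmetry. Knowing the scaling limit is not enough, because the event has vanishing probability and involves an unbounded number of time scales. We use three tools.

First, we give a criterion under which a process has the same persistence exponent as its scaling limit, up to an arbitrarily small change of level. It requires positive association and a comparison with restarted processes. It requires no rate of convergence.

Second, we remove the change of level by showing that the exponents of the KPZ fixed point are continuous in it. The main point is that the fixed point almost surely has no extremum exactly on a given barrier. We prove this by inserting a thin layer of independent noise under finitely many geodesics.

Third, we construct deterministic envelopes for the height function that the dynamics reproduces from one time scale to the next, up to independent errors with exponential tails. They provide the restarted processes.

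As a consequence, the Gaussian exponent of \cite{Krug,DM17} also governs a tagged particle in the symmetric process started from a periodic configuration, at every density. We do not compute any of the exponents, and we do not prove the observed inequality between the two flat KPZ exponents.

Section~\ref{s2} contains the statements. The criterion is proved in Section~\ref{s3} and the continuity in Section~\ref{s4}. In Section~\ref{s5} we apply both to the exclusion process.

\section{Statements}\label{s2}

\subsection{Definitions and previous results}
Let $\cH$ be the set of functions $f:\Z\to\Z$ with $f(0)$ even and $|f(x)-f(x-1)|=1$ for all $x$. Fix $p\ge q\ge0$ with $p+q=1$, and put
\[
\gamma=p-q,\qquad v=-\gamma/2 .
\]
Each site $x$ carries two Poisson clocks, all independent. At a ring of the \emph{down} clock, of rate $p$, we replace $f(x)$ by $\max\{f(x-1),f(x+1)\}-1$. At a ring of the \emph{up} clock, of rate $q$, we replace it by $\min\{f(x-1),f(x+1)\}+1$. In a bounded time interval, the sites with no ring cut $\Z$ into finite pieces. So the rings in $(s,t]$ define a random map $\Phi_{s,t}:\cH\to\cH$. We write $h_t=\Phi_{0,t}h_0$, where $h_0$ is deterministic.

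The variables $\eta_t(x)=(1+h_t(x)-h_t(x-1))/2$ form the simple exclusion process with right jump rate $p$ and left jump rate $q$. If $J_t$ is the net current from site $0$ to site $1$, then $h_t(0)=h_0(0)-2J_t$. The construction is the basic coupling, and has the following standard properties, see \cite{Lig}.
\begin{itemize}
\item[(P1)] If $f\le g$, then $\Phi_{s,t}f\le\Phi_{s,t}g$. Also $\Phi_{s,t}(f+2)=\Phi_{s,t}f+2$.
\item[(P2)] If $g-f$ is nondecreasing, so is $\Phi_{s,t}g-\Phi_{s,t}f$. Bernoulli product measures are invariant for $\eta_t$.
\item[(P3)] Adding an up ring can only raise the later heights, and adding a down ring can only lower them. By the Harris inequality \cite[Theorem 20.4]{LP}, increasing events of the path $(h_t(0))_{t\ge0}$ are positively correlated, and so are decreasing ones.
\end{itemize}

Let $(Z_t)_{t>0}$ be continuous and self-similar of index $\beta>0$. For $a\in\R$ define
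\begin{equation}\label{theta}
\pi_a(R)=\PP\big(Z_t>at^\beta\text{ for all }t\in[1,R]\big),\qquad
\theta_Z(a)=-\lim_{R\to\infty}\frac{\log\pi_a(R)}{\log R},
\end{equation}
whenever the limit exists. Let $\theta_{\rm EW}$ be $\theta_Z(0)$ for the centred Gaussian process with covariance $\sqrt{t+s}-\sqrt{|t-s|}$.

\begin{theorem}[Gaussian interface, {\cite[Corollary 1.8]{DM17}}]
Let $\phi_t(x)$ solve the heat equation on $\Z$ driven by independent Brownian motions, with $\phi_0=0$. Then $\PP(\phi_t(0)<0\text{ for all }t\in[1,T])=T^{-\theta_{\rm EW}+o(1)}$.
\end{theorem}

For $p>q$ the scaling limit is expressed through the directed landscape $\cL(x,s;y,t)$, $s<t$, of \cite{DOV}. We need the following facts.
\begin{itemize}
\item[(L1)] $\cL$ is continuous, is independent over disjoint time intervals, and satisfies $\cL(x,r;y,t)=\max_z\{\cL(x,r;z,s)+\cL(z,s;y,t)\}$ for $r<s<t$. Its law is invariant under translations of space and time, and under scaling height, space and time by $\lambda^{1/3},\lambda^{2/3},\lambda$. Any two points at different times are joined by a geodesic \cite{DOV}.
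\item[(L2)] The function $y\mapsto\cL(y,0;0,1)$ is the top curve of a line ensemble with the Brownian Gibbs property \cite{CH}. Its value at $0$ has the GUE Tracy--Widom law, and $2^{2/3}$ times its maximum has the GOE Tracy--Widom law \cite{Joh}.
\item[(L3)] By \cite[Proposition 10.5 and Corollary 10.7]{DOV}, there is a random $G\ge1$ with $\PP(G>m)\le Ce^{-cm^{3/2}}$ such that
\begin{align*}
\big|\cL(x,s;y,t)+\tfrac{(x-y)^2}{t-s}\big|&\le G\log^2(2+|x|+|y|), &&0\le s<t\le16,\\
|\cL(y,0;0,t)-\cL(y',0;0,t)|&\le G(1+|y|)\,|y-y'|^{1/3}, &&t\in[1,2],\ |y-y'|\le1 .
\end{align*}
\item[(L4)] The values of $\cL$ are associated, being limits in law of last passage times \cite{DV}, which are increasing functions of independent weights.
\item[(L5)] Almost surely, for every $W$, every family of pairwise disjoint geodesics from $[-W,W]$ at time $0$ to $[-W,W]$ at time $1$ is finite. Indeed, by \cite{BGH}, three disjoint geodesics join two given subintervals of length $\eps$ with probability at most $\eps^{4-o(1)}$, and there are $O(\eps^{-2})$ pairs of subintervals to consider.
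\end{itemize}
For an upper semicontinuous $F:\R\to[-\infty,\infty)$ with $F\not\equiv-\infty$ and $F(y)\le C(1+|y|)$, the KPZ fixed point started from $F$ is
\[
\mathfrak h^F(t,x)=\max_y\{F(y)+\cL(y,0;x,t)\},\qquad\text{and we put } Z^F_t=\mathfrak h^F(t,0).
\]
The choice $F=0$ and the narrow wedge ($F(0)=0$, and $F=-\infty$ elsewhere) give
\[
Z^{\rm flat}_t=\max_y\cL(y,0;0,t),\qquad Z^{\rm curv}_t=\cL(0,0;0,t).
\]
Both are self-similar of index $1/3$. Convergence of upper semicontinuous functions will mean local convergence of their hypographs.

\begin{theorem}[Convergence to the KPZ fixed point, \cite{ACH1,ACH2}; see also \cite{MQR,QS}]\label{t:ach}
Let $p>q$ and $\kappa_n=(\gamma n/2)^{1/3}$, where $n\to\infty$ along any real sequence. Suppose that $f_n\in\cH$, and that the linearly interpolated functions $y\mapsto\kappa_n^{-1}f_n(2\kappa_n^2y)$ are bounded above by $C(1+|y|)$ and converge to $F\not\equiv-\infty$. Then the finite-dimensional distributions of $\kappa_n^{-1}(\Phi_{0,nt}f_n(0)-vnt)$, $t>0$, converge to those of $Z^F$.
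\end{theorem}

\begin{theorem}[Tail bound for step data, {\cite[Section 3 and Appendix B]{ACG}}]\label{t:acg}
Let $p>q$ and $w(x)=-|x|$. There are $c,C>0$ such that
\[
\PP\big(\Phi_{0,t}w(0)\le vt-mt^{1/3}\big)\le Ce^{-cm}\qquad\text{for all }t\ge1,\ m\ge0 .
\]
\end{theorem}

We use the norm $\orl{X}=\inf\{\lambda>0:\E e^{|X|/\lambda}\le2\}$, and throughout the paper
\[
s_k=8^k,\qquad k\ge0 .
\]

\subsection{New results}
The first two results do not refer to the exclusion process.

\begin{theorem}[A criterion for persistence exponents]\label{t:crit}
Let $Z$ be continuous and self-similar of index $\beta>0$, with $0<\PP(Z_1>a)<1$ for all $a$. Let $(H_t)_{t\ge0}$ be a c\`adl\`ag process. Let $\cF_{s,t}$ be $\sigma$-fields that increase with the interval $(s,t]$ and are independent for disjoint intervals. Assume the following.
\begin{itemize}
\item[\rm(H1)] Increasing events of the path $H$ are positively correlated.
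\item[\rm(H2)] As $n\to\infty$ through the reals, $(n^{-\beta}H_{nt})_t$ converges in law to $Z$, uniformly on compact subsets of $(0,\infty)$.
\item[\rm(H3)] There are $\cF_{s_k,t}$-measurable variables $H^k_t$ and nonnegative variables $M_k,\xi_k$ with
\begin{equation}\label{ar}
H_t\le H^k_t+s_k^\beta M_k\quad(t\ge s_k),\qquad M_{k+1}\le8^{-\beta}M_k+\xi_k .
\end{equation}
The variables $M_0,\xi_0,\xi_1,\dots$ are independent and have uniformly bounded $\psi$-norms.
\item[\rm(H4)] As $k\to\infty$, the finite-dimensional distributions of $(s_k^{-\beta}H^k_{s_kt})_{t>1}$ converge to those of a continuous process $Z^*$. There are $\sigma\in\{0,1\}$, $c>0$ and a coupling of $Z^*$ with $Z$ such that, for every $\delta>0$ and all large $R$,
\[
\PP\big(Z^*_t>Z_{t-\sigma}+\delta t^\beta\text{ for some }t\ge R\big)\le e^{-R^c}.
\]
\end{itemize}
Then $\theta_Z(a)$ exists and lies in $(0,\infty)$ for every $a$. Let $b$ be continuous with $b(t)/t^\beta\to a$, and put $Q(s,T)=\PP(H_t>b(t)\text{ for all }t\in[s,T])$. There is $s_*$ such that, as $T/s\to\infty$ with $s\ge s_*$,
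\begin{equation}\label{crit}
-\theta_Z(a)\le\liminf\frac{\log Q(s,T)}{\log(T/s)}\le\limsup\frac{\log Q(s,T)}{\log(T/s)}\le-\lim_{a'\uparrow a}\theta_Z(a').
\end{equation}
\end{theorem}

\begin{theorem}[Continuity in the level]\label{t:cont}
If $Z$ is one of $\pm Z^{\rm flat},\pm Z^{\rm curv}$, then $\theta_Z$ exists and is finite and continuous on $\R$.
\end{theorem}

We consider three regimes for the exclusion process. Let $K_t$ be the centred Gaussian density of variance $t$, and let $\chi(\rho)=\rho(1-\rho)$.
\begin{itemize}
\item[(S)] \emph{Symmetric.} Here $p=q$ and $h_0(x)/x\to2\rho_\pm-1$ as $x\to\pm\infty$, where $(\rho_-,\rho_+)$ is neither $(0,0)$ nor $(1,1)$. We put $\beta=1/4$, $H_t=h_t(0)-\E h_t(0)$ and
\begin{equation}\label{gauss}
Z_t=2\int_0^t\!\!\int_\R K_{t-r}(u)\sqrt{\chi(\rho(r,u))}\;\mathcal W(\dd u\,\dd r).
\end{equation}
In this formula $\mathcal W$ is white noise and $\rho(r,\cdot)=K_r*(\rho_-\mathbf 1_{\R_-}+\rho_+\mathbf 1_{\R_+})$.
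\item[(F)] \emph{Asymmetric and flat.} Here $p>q$ and $|h_0(x)|\le C(1+|x|)^{\alpha_0}$ for some $\alpha_0\in[0,1/2)$. We put $\beta=1/3$, $H_t=(2/\gamma)^{1/3}(h_t(0)-vt)$ and $Z=Z^{\rm flat}$.
\item[(C)] \emph{Asymmetric and curved.} Here $p>q$ and $\limsup_{|x|\to\infty}h_0(x)/|x|<0$. We take $\beta$ and $H$ as in (F), and $Z=Z^{\rm curv}$.
\end{itemize}
Regime (F) contains the alternating configuration, and (C) contains the step configuration.

\begin{theorem}[Existence and universality]\label{t:main}
In each regime, $\theta_+(a)=\theta_Z(a)$ and $\theta_-(a)=\theta_{-Z}(-a)$ exist and define continuous functions from $\R$ to $(0,\infty)$. Let $b$ be continuous with $b(t)/t^\beta\to a$. There is $s_*$ such that
\begin{equation}\label{main}
\PP\big(\pm(H_t-b(t))>0\text{ for all }t\in[s,T]\big)=(T/s)^{-\theta_\pm(a)+o(1)}
\end{equation}
as $T/s\to\infty$, uniformly in $s\ge s_*$. For any fixed $s\ge0$, the probability is $T^{-\theta_\pm(a)+o(1)}$, provided that it is positive for all $T$.
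\end{theorem}

The quantities measured in \cite{KK,Krug,TS} use the mean height as the barrier.

\begin{corollary}\label{c:mean}
In each regime there is $s_*$ such that, as $T/s\to\infty$ with $s\ge s_*$,
\[
\PP\big(\pm(h_t(0)-\E h_t(0))>0\text{ for all }t\in[s,T]\big)=(T/s)^{-\theta_\pm(\E Z_1)+o(1)} .
\]
Within each of {\rm(F)} and {\rm(C)}, the two exponents depend neither on $p$ nor on $h_0$. In {\rm(S)} they are equal and depend only on $\rho_\pm$. If $\rho_-=\rho_+$, their value is $\theta_{\rm EW}$.
\end{corollary}

\begin{corollary}\label{c:tag}
Let $p=q$, $\rho\in(0,1)$, $h_0(x)=(2\rho-1)x+o(\sqrt{|x|})$ and $\eta_0(0)=1$. The position $X_t$ of the particle started at $0$ satisfies
\[
\PP(X_t\le0\text{ for all }t\le T)=T^{-\theta_{\rm EW}+o(1)} .
\]
\end{corollary}

For Corollary~\ref{c:mean}, take $b(t)=\E H_t$. This vanishes in (S), and we check at the end of Section~\ref{s5} that $\E H_t/t^{1/3}\to\E Z_1$ in (F) and (C). If $\rho_\pm=\rho$, the covariance of \eqref{gauss} is $4\chi(\rho)(2\pi)^{-1/2}(\sqrt{t+s}-\sqrt{|t-s|})$, which gives $\theta_{\rm EW}$. For Corollary~\ref{c:tag}, recall that particles keep their order, so $X_t\le0$ if and only if $J_t\le0$. This is the event $H_t>b(t)$ for $b(t)=h_0(0)-1-\E h_t(0)$. Since $\E h_t$ solves the discrete heat equation, $b(t)=o(t^{1/4})$. The probability is positive because the clocks at $0$ may not ring.

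\section{A criterion for persistence exponents -- Proof of Theorem~\ref{t:crit}}\label{s3}

The lower bound follows from association, in the way that Slepian's lemma is used for Gaussian processes. For the upper bound we restart the process along a geometric sequence of times. This device is familiar from laws of the iterated logarithm, see for instance \cite{Led}. Here the errors must be negligible even on the persistence event, and the next lemma provides this.

\begin{lemma}\label{l:bad}
Let $\kappa\in(0,1)$, and let $M_k,\xi_k\ge0$ satisfy $M_{k+1}\le\kappa M_k+\xi_k$. Suppose that $M_0,\xi_0,\xi_1,\dots$ are independent, with $\psi$-norms at most $\Lambda$. For every set $I$ of $n$ indices and all $\eps,M>0$,
\[
\PP\big(\#\{k\in I:M_k>M\}\ge\eps n\big)\le\big(2e^{-(1-\kappa)\eps M/\Lambda}\big)^n .
\]
\end{lemma}

\begin{proof}
Put $\xi_{-1}=M_0$. Then $M_k\le\sum_{i=-1}^{k-1}\kappa^{k-1-i}\xi_i$. Hence $(1-\kappa)\sum_{k\in I}M_k\le\sum_iw_i\xi_i$, with $0\le w_i\le1$ and $\sum_iw_i\le n$. By independence and Jensen's inequality, $\E\exp(\sum_iw_i\xi_i/\Lambda)\le2^n$. Now apply Markov's inequality.
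\end{proof}

We write $\ent(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$. For $\eps\le1/2$, a set of size $n$ has at most $e^{n\ent(\eps)}$ subsets of size at most $\eps n$.

\subsection{The lower bound}
Association is preserved by convergence in law. So the values of $Z$ are associated, and so are the minima of $Z_t/t^\beta$ over compact intervals. With self-similarity this gives
\[
\pi_a(RR')\ge\pi_a(R)\,\pi_a(R').
\]
By continuity of $Z$, we have $\pi_a(R)>0$ for $R$ close to $1$, and therefore for all $R$. Fekete's lemma shows that $\theta_Z(a)$ exists and is finite.

By (H2) and the portmanteau theorem, for each $R$ there is $n_R\ge1$ such that $Q(n,nR)\ge\pi_a(R)/2$ for all $n\ge n_R$. Let $s_*=n_2$ and $s\ge s_*$. Cover the part of $[s,T]$ below $n_R$ by a bounded number of intervals $[n,2n]$, and the rest by intervals $[n,nR]$. By (H1),
\[
Q(s,T)\ge c_R\,\big(\pi_a(R)/2\big)^{\log(T/s)/\log R}
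\]
with $c_R>0$. Letting $T/s\to\infty$ and then $R\to\infty$ gives the first inequality in \eqref{crit}.

\subsection{The upper bound}
Fix $\delta>0$ and $\eps\in(0,1/2)$. Let $r$ be a large integer, and let $\ell$ be either $\lceil\sqrt r\,\rceil$ or $r$. We use blocks $[s_k,s_{k+r}]$, and in each of them we discard the times before $s_{k+\ell}$.

For large $t$ we have $(a-3\delta)t^\beta>(a-4\delta)(t-\sigma)^\beta$. So (H4) and self-similarity give, for large $r$,
\[
\PP\big(Z^*_t\ge(a-2\delta)t^\beta\text{ for all }t\in[8^\ell,8^r]\big)\le\pi_{a-4\delta}(8^{r-\ell})+e^{-r^2}.
\]
Since $Z^*$ is continuous, we can replace the interval by a finite subset $D$ at the cost of another $e^{-r^2}$. Define
\[
E_k=\big\{H^k_t\ge(a-2\delta)t^\beta\text{ for all }t\in s_kD\big\}\in\cF_{s_k,s_{k+r}} .
\]
By the convergence in (H4), there is $k_r$ such that
\[
\PP(E_k)\le w:=\pi_{a-4\delta}(8^{r-\ell})+3e^{-r^2}\qquad\text{for }k\ge k_r .
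\]
We take $r$ so large that $r^28^{-\beta\ell}\le\delta$, and then $k_r$ so large that $b(t)\ge(a-\delta)t^\beta$ for $t\ge s_{k_r}$. By \eqref{ar}, if $k\ge k_r$, $M_k\le r^2$ and $H>b$ on $[s_k,s_{k+r}]$, then $E_k$ occurs.

Let $j$ be the least index with $j\ge k_r$ and $s_j\ge s$, and let $n$ be the largest integer with $s_{j+nr}\le T$. Uniformly in $s\ge1$,
\[
n=\frac{\log(T/s)}{r\log8}+O(1),
\]
where the error may depend on $r$. Put $I=\{j,j+r,\dots,j+(n-1)r\}$. The events $E_k$, $k\in I$, are independent. On the persistence event, either $M_k>r^2$ for at least $\eps n$ indices in $I$, or $E_k$ fails for at most $\eps n$ of them. By Lemma~\ref{l:bad},
\begin{equation}\label{upper}
Q(s,T)\le\big(2e^{-c\eps r^2}\big)^n+\big(e^{\ent(\eps)}w^{1-\eps}\big)^n .
\end{equation}

First take $\ell=\lceil\sqrt r\,\rceil$. Then $\log w/(r\log8)\to-\theta_Z(a-4\delta)$ as $r\to\infty$. So the upper limit in \eqref{crit} is at most $-(1-\eps)\theta_Z(a-4\delta)$. Letting $\eps,\delta\to0$ proves \eqref{crit}.

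Next take $\ell=r$. Then $w\to\PP(Z_1>a-4\delta)<1$ as $r\to\infty$. For $\eps$ small and $r$ large, both bases in \eqref{upper} are less than one. Thus the upper limit in \eqref{crit} is negative, and the lower bound forces $\theta_Z(a)>0$. \qed

\section{Continuity in the level -- Proof of Theorem~\ref{t:cont}}\label{s4}

Fix a sign $\pm$. Let $\mathfrak h$ be the KPZ fixed point started from $0$ or from the narrow wedge, and let $Z_t=\pm\mathfrak h(t,0)$. By (L2), (L4) and the subadditivity argument above, $\theta_Z$ exists and is finite. It is clearly nondecreasing. The sequence
\[
Y_k=\min_{t\in[2s_k,\,2s_{k+1}]}t^{-1/3}Z_t
\]
is stationary and associated, and $\pi_a(8^n)=\PP(Y_k>a\text{ for }0\le k<n)$.

We will show that it is extremely unlikely for many of the $Y_k$ to be close to $a$. The few that are close can be pushed up at a small cost by association. We start with a single block. For an initial profile $f$, put
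\[
\Psi(f)=\min_{u\in[1,15]}\big\{\pm(1+u)^{-1/3}Z^f_u\big\}.
\]
Let $\cK_M$ be the set of upper semicontinuous $f$ with $f(0)\ge-M$ and $f(y)\le M+|y|^{1/4}$ for all $y$. By (L3), all maximizers in the definition of $Z^f_u$, for $f\in\cK_M$ and $u\in[1,15]$, lie in one random compact interval.

\subsection{Absence of atoms}
In the next two lemmas $f\in\cK_M$ is fixed. Let $y_u$ be the leftmost maximizer of $f(y)+\cL(y,0;0,u)$.

\begin{lemma}\label{l:finite}
Almost surely, the set $\cY=\{y_u:u\in[1,15]\cap\mathbb Q\}$ is finite.
\end{lemma}

\begin{proof}
For each $u$ choose a geodesic from $(y_u,0)$ to $(0,u)$. Suppose that those for $u$ and $u'$ meet at $(z,r)$, with $r\in(0,1]$. Then $y_u$ and $y_{u'}$ both maximize $f(y)+\cL(y,0;z,r)$. By concatenation, each is a maximizer for both $u$ and $u'$, so $y_u=y_{u'}$.

Distinct points of $\cY$ therefore give geodesics that are disjoint during $[0,1]$. Their positions at times $0$ and $1$ are bounded, by (L3). The claim follows from (L5).
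\end{proof}

\begin{lemma}\label{l:atom}
For every $a$, we have $\PP(\Psi(f)=a)=0$.
\end{lemma}

\begin{proof}
We first check that $Z^f_u$ has no atoms for fixed $u$. By (L2), the law of $\cL(\cdot,0;0,u)$ on $[-W-1,W+1]$, given its endpoint values, is absolutely continuous with respect to that of a Brownian bridge $B$. Write $B$ as a Gaussian multiple of a tent function plus an independent remainder. Then $\max_{|y|\le W}(f+B)$ is strictly increasing in the Gaussian coefficient, so it has no atoms. Almost surely, $Z^f_u$ equals the maximum restricted to $[-W,W]$ for some integer $W$. So it has no atoms either.

Let $A=\{\Psi(f)=a\}$ and $b(u)=\pm a(1+u)^{1/3}$. On $A$ we have $\pm(Z^f_u-b(u))\ge0$ on $[1,15]$, with equality at some \emph{contact time}. Almost surely neither $1$ nor $15$ is a contact time. Let $A_\tau$ be the part of $A$ on which there is a contact time in $[1+\tau,15-\tau]$. Then $\PP(A\setminus A_\tau)\to0$ as $\tau\downarrow0$.

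Let $Z',\cY',A',A'_\tau$ be defined like $Z^f,\cY,A,A_\tau$, but from the shifted landscape $\cL(x,s+\tau;y,t+\tau)$. The shift preserves the law and is continuous in $\tau$. Approximating $\mathbf 1_A$ in $L^1$ by bounded continuous functions of $\cL$, we get $\PP(A'\setminus A)\to0$ as $\tau\downarrow0$. Consequently,
\begin{equation}\label{close}
\PP\big(A'\setminus(A_\tau\cap A'_\tau)\big)\longrightarrow0 .
\end{equation}

Put $m=\min_{y\in\cY'}\cL(y,0;y,\tau)$. By (L1), for rational $u$ and then by continuity,
\[
Z^f_{u+\tau}\ge Z'_u+m\qquad\text{for all }u\in[1,15].
\]
Suppose that $A_\tau\cap A'_\tau$ occurs. If the sign is $+$, choose $u$ so that $u+\tau\in[1+\tau,15-\tau]$ is a contact time of $Z^f$. If it is $-$, choose a contact time $u\in[1+\tau,15-\tau]$ of $Z'$. In both cases $Z^f_{u+\tau}\le b(u+\tau)$ and $Z'_u\ge b(u)$. Hence $m\le|a|\tau$, which is less than $\tau^{1/3}$ for small $\tau$. By \eqref{close},
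\[
\PP\big(A'\cap\{m>\tau^{1/3}\}\big)\longrightarrow0 .
\]

On the other hand, $(A',\cY')$ is independent of the landscape on $[0,\tau]$. Let $c_1=\PP(\cL(0,0;0,1)>1)>0$. Scaling and (L4) give
\[
\PP\big(A'\cap\{m>\tau^{1/3}\}\big)\ge\E\big[\mathbf 1_{A'}c_1^{|\cY'|}\big]=\E\big[\mathbf 1_Ac_1^{|\cY|}\big].
\]
The right side does not depend on $\tau$, so it is zero. Lemma~\ref{l:finite} now gives $\PP(A)=0$.
\end{proof}

\begin{corollary}\label{c:omega}
For all $a$ and $M$, $\omega_M(\delta):=\sup_{f\in\cK_M}\PP(|\Psi(f)-a|\le\delta)$ tends to $0$ as $\delta\downarrow0$.
\end{corollary}

\begin{proof}
Otherwise there are $f_n\in\cK_M$ and $\delta_n\to0$ with $\PP(|\Psi(f_n)-a|\le\delta_n)\ge c>0$. The set $\cK_M$ is sequentially compact for local convergence of hypographs, so we may assume that $f_n\to f\in\cK_M$. The maximizers stay in a compact interval and $\cL$ is continuous. Hence, almost surely, the functions $Z^{f_n}$ are equicontinuous on $[1,15]$ and converge pointwise to $Z^f$. Thus $\Psi(f_n)\to\Psi(f)$, and $\PP(\Psi(f)=a)\ge c$. This contradicts Lemma~\ref{l:atom}.
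\end{proof}

\subsection{Few blocks are close to the barrier}

\begin{proposition}\label{p:near}
For all $a\in\R$ and $\eps,L>0$ there is $\delta\in(0,1)$ such that, for all $n$,
\[
\PP\big(\#\{0\le k<n:|Y_k-a|\le\delta\}\ge\eps n\big)\le2e^{-Ln}.
\]
\end{proposition}

\begin{proof}
Let $f_k(y)=s_k^{-1/3}\mathfrak h(s_k,s_k^{2/3}y)$, and define
\[
M_k=\sup_y\big(f_k(y)-|y|^{1/4}\big)^++s_k^{-1/3}\cL(0,0;0,s_k)^- .
\]
If $M_k\le M$, then $f_k\in\cK_M$. By (L1) we have $M_{k+1}\le M_k/2+\xi_k$, where $\xi_k$ depends only on the landscape on $[s_k,s_{k+1}]$ and has the law of
\[
\tfrac12\sup_{x,y}\big(|y|^{1/4}+\cL(y,1;x,8)-\sqrt2\,|x|^{1/4}\big)^++\tfrac12\cL(0,1;0,8)^- .
\]
We insert (L3), together with
\[
|y|^{1/4}\le|x|^{1/4}+|x-y|^{1/4},\qquad \log^2(2+|x|+|y|)\le C\big(1+|x|^{1/20}+|x-y|^{1/20}\big).
\]
This bounds the variable above by $CG^{5/4}$, which has finite $\psi$-norm. In the same way $M_0\le CG^{5/4}$. By Lemma~\ref{l:bad}, we can fix $M$ such that
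\[
\PP\big(\#\{k<n:M_k>M\}\ge\eps n/2\big)\le e^{-Ln}.
\]

Let $N_k=\{M_k\le M,\ |Y_k-a|\le\delta\}$. This event is determined by the landscape up to time $s_{k+2}$. Given the landscape up to time $s_k$, the variable $Y_k$ has the law of $\Psi(f_k)$, computed with an independent landscape. So the conditional probability of $N_k$ is at most $\omega_M(\delta)$.

If $\eps n/2$ of the events $N_k$ occur, then $\eps n/4$ of them occur for indices of the same parity. This has probability at most $2^n\omega_M(\delta)^{\eps n/4}$. By Corollary~\ref{c:omega}, it is at most $e^{-Ln}$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
Fix $a$, $\eps\in(0,1/2)$ and $L>\theta_Z(a)\log8$. Take $\delta$ from Proposition~\ref{p:near}, and put $c_2=\PP(Y_0>a+1)>0$. For $I\subset\{0,\dots,n-1\}$, association gives
\[
c_2^{|I|}\,\PP\big(Y_k>a+\delta\text{ for all }k\in\{0,\dots,n-1\}\setminus I\big)\le\pi_{a+\delta}(8^n).
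\]
Summing over the sets with $|I|\le\eps n$, we obtain
\[
\pi_{a-\delta}(8^n)\le2e^{-Ln}+e^{n\ent(\eps)}c_2^{-\eps n}\,\pi_{a+\delta}(8^n).
\]
By the choice of $L$, the term $2e^{-Ln}$ is negligible compared with the left side. Hence
\[
\theta_Z(a+\delta)-\theta_Z(a-\delta)\le\frac{\ent(\eps)+\eps\log(1/c_2)}{\log8}.
\]
Since $\theta_Z$ is monotone and $\eps$ is arbitrary, $\theta_Z$ is continuous at $a$.
\end{proof}

\section{Persistence for the exclusion process -- Proof of Theorem~\ref{t:main}}\label{s5}

It suffices to verify (H1)--(H4) for $(H,Z)$ and for $(-H,-Z)$. Indeed, $Z_1$ has full support in each regime, so Theorem~\ref{t:crit} then applies. The exponents are continuous in (F) and (C) by Theorem~\ref{t:cont}. In (S), log-concavity of Gaussian measures makes $a\mapsto\pi_a(R)$ log-concave, so $\theta_Z$ is convex and finite, hence continuous. This gives \eqref{main}. For $s<s_*$ we use
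\[
Q(s,s_*)\,Q(s_*,T)\le Q(s,T)\le Q(s_*,T).
\]

Hypothesis (H1) is (P3). We first reduce (H2) and (H3) to simpler estimates, and then treat $p=q$ and $p>q$ separately. We use two consequences of the union bound. If $\sup_j\orl{\zeta_j}\le\Lambda$ and $c,\alpha>0$, then
\begin{equation}\label{max}
\Big\lVert\max_{1\le j\le m}|\zeta_j|\Big\rVert_\psi\le C\Lambda\log(1+m),\qquad
\Big\lVert\sup_{j\in\Z}(\zeta_j-c|j|^\alpha)^+\Big\rVert_\psi\le C(\Lambda,c,\alpha).
\end{equation}

\subsection{Tightness and envelopes}
A bound on the downward increments alone is enough for tightness.

\begin{lemma}\label{l:tight}
Suppose that the finite-dimensional distributions of $n^{-\beta}H_{n\cdot}$ converge to those of $Z$, and that
\begin{equation}\label{one}
\orl{(H_s-H_t)^+}\le C(t-s)^\beta\qquad\text{for all integers }0\le s<t .
\end{equation}
Then {\rm(H2)} holds for $H$ and for $-H$.
\end{lemma}

\begin{proof}
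Fix $R>1$. Let $w_n(\delta)$ be the supremum of $n^{-\beta}(H_s-H_t)^+$ over $0\le s<t\le Rn$ with $t-s\le\delta n$. On a unit time interval, the oscillation of $H$ is at most a constant times one plus the number of rings at $0$. An interval with integer endpoints is a union of dyadic intervals, with at most two of each length. So \eqref{one} gives
\[
\|w_n(\delta)\|_{L^8}\le Cn^{-\beta}\Big(\log n+\sum_{1\le2^i\le\delta n}(Rn2^{-i})^{1/8}2^{i\beta}\Big)\le C_R\,\delta^{\beta-1/8}+o(1).
\]
Take a partition $(t_i)$ of $[1/R,R]$ with mesh at most $\delta$. For $t\in[t_i,t_{i+1}]$,
\[
n^{-\beta}H_{nt_i}-w_n(\delta)\le n^{-\beta}H_{nt}\le n^{-\beta}H_{nt_{i+1}}+w_n(\delta).
\]
The values at the partition points converge jointly to those of the continuous process $Z$, and $\beta>1/8$. Letting $n\to\infty$ and then $\delta\to0$ proves (H2).
\end{proof}

For (H3) we will choose deterministic functions $F_k$ on $\Z$, called \emph{envelopes}. For the process $H$, let $g_k$ be the largest element of $\cH$ below $F_k$, and put
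\begin{equation}\label{env}
\begin{aligned}
M_k&=s_k^{-\beta}\Big(2+\sup_x\,(h_{s_k}-F_k)^+(x)\Big),\\
\xi_k&=s_{k+1}^{-\beta}\Big(2+\sup_x\,(\Phi_{s_k,s_{k+1}}g_k-F_{k+1})^+(x)\Big).
\end{aligned}
\end{equation}
There is an even integer $m\le s_k^\beta M_k$ with $h_{s_k}-m\le F_k$, and so $h_{s_k}\le g_k+m$. By (P1),
\begin{equation}\label{restart}
h_t\le\Phi_{s_k,t}g_k+s_k^\beta M_k\quad(t\ge s_k),\qquad M_{k+1}\le8^{-\beta}M_k+\xi_k .
\end{equation}
For the process $-H$, we let $g_k$ be the smallest element of $\cH$ above $F_k$, and we take negative parts in \eqref{env}. The first inequality in \eqref{restart} then becomes $h_t\ge\Phi_{s_k,t}g_k-s_k^\beta M_k$. A lower envelope may take the value $-\infty$.

The variables $M_0,\xi_0,\xi_1,\dots$ depend on disjoint time intervals, so they are independent. It remains to bound their norms. Our upper envelopes will satisfy
\[
F_0-h_0\ge c|x|^\alpha-C,\qquad F_{k+1}-F_k\ge c_k|x|^\alpha-C_k
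\]
with $\alpha,c,c_k>0$. Our lower envelopes will satisfy the mirrored inequalities wherever they are finite. The height at $x$ changes by at most twice the number of rings at $x$, so \eqref{max} shows that $M_0$ and each $\xi_k$ have finite norm. We therefore only need
\begin{equation}\label{goal}
\limsup_{k\to\infty}\orl{\xi_k}<\infty .
\end{equation}

\subsection{The symmetric case}
Let $p=q=1/2$. The map $h\mapsto-h$ preserves the dynamics and the regime (S), so it is enough to treat $H$. Let $P_t$ denote both the semigroup and the kernel of the simple random walk with total jump rate one. For $f\in\cH$, the process $\Phi_{0,t}f(x)$ has drift $\frac12\Delta\Phi_{0,t}f(x)$. Hence
\begin{equation}\label{mild}
N^f_t(x):=\Phi_{0,t}f(x)-P_tf(x)=\sum_y\int_0^tP_{t-r}(x-y)\,\dd\mathcal M_r(y).
\end{equation}
The $\mathcal M(y)$ are orthogonal martingales with jumps of size $2$, and
\[
\dd\langle\mathcal M(y)\rangle_r=2\big(\eta_r(y)-\eta_r(y+1)\big)^2\dd r\le2\,\dd r .
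\]
Parseval's identity gives the following bounds in $\ell^2(\Z)$:
\[
\int_0^t\|P_r\|^2\dd r+\int_0^\infty\|P_{r+t}-P_r\|^2\dd r\le C\sqrt t,\qquad
\int_0^\infty\|P_r(x+\cdot)-P_r\|^2\dd r\le C|x| .
\]
By Bernstein's inequality for martingales, uniformly in $f$,
\begin{equation}\label{incr}
\orl{N^f_t(x)-N^f_s(y)}\le C\big(1+|t-s|^{1/4}+|x-y|^{1/2}\big).
\end{equation}
In particular \eqref{one} holds. We next identify the limit for deterministic data, which need not be in local equilibrium.

\begin{proposition}\label{p:clt}
Suppose that $f_n\in\cH$ and $n^{-1/2}f_n(\lfloor\sqrt n\,u\rfloor)\to F(u)$ locally uniformly. Then the finite-dimensional distributions of $n^{-1/4}N^{f_n}_{nt}(0)$ converge to those of \eqref{gauss}, with $\rho(r,\cdot)=K_r*\frac{1+F'}2$.
\end{proposition}

\begin{proof}
We first prove local equilibrium. The exchange argument is the one used for the discrete gradient estimate of Erhard, Franco and Xu \cite[Section 4.3]{EFX}. Realize $\eta_t$ by stirring: each bond rings at rate one, and a fair coin decides whether its two values are exchanged. Follow the stirring paths backwards from $(x,t)$ and $(x+1,t)$. Let $\tau$ be the backward time at which they first occupy the two ends of a ringing bond. Then $\tau$ is the hitting time of $0$ by a simple random walk started at $1$, so $\PP(\tau>t)\le Ct^{-1/2}$.

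On $\{\tau\le t\}$, reversing the coin at $\tau$ exchanges $\eta_t(x)$ and $\eta_t(x+1)$ and leaves all other values unchanged. Hence, for every initial configuration, this transposition changes the law of $\eta_t$ by at most $Ct^{-1/2}$ in total variation.

Now let $r_n/n\to r>0$ and $y_n/\sqrt n\to u$. Every limit law of $\eta_{r_n}(y_n+\cdot)$ is exchangeable, so it is a mixture of Bernoulli measures. Its two-point covariances are nonpositive by Liggett's inequality \cite[Proposition VIII.1.7]{Lig}, so the mixture is trivial. The mean $\E\eta_{r_n}(y_n)=P_{r_n}\eta_0(y_n)$ tends to $\rho(r,u)$ by the local central limit theorem. Thus the limit is the Bernoulli measure of density $\rho(r,u)$. It follows that, uniformly for $(r,u)$ in compact subsets of $(0,\infty)\times\R$,
\begin{equation}\label{loceq}
\limsup_{n\to\infty}\E\Big|\frac1m\sum_{y=\lfloor u\sqrt n\rfloor+1}^{\lfloor u\sqrt n\rfloor+m}\big(\eta_{nr}(y)-\eta_{nr}(y+1)\big)^2-2\chi(\rho(r,u))\Big|\le\frac C{\sqrt m}.
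\end{equation}

By \eqref{mild}, a linear combination $n^{-1/4}\sum_ia_iN^{f_n}_{nt_i}(0)$ is the final value of a martingale. Its jumps are $O(n^{-1/4})$, and its total bracket is
\[
\frac2{\sqrt n}\int_0^\infty\sum_y\Big(\sum_ia_iP_{nt_i-r}(y)\mathbf 1_{r<nt_i}\Big)^2\big(\eta_r(y)-\eta_r(y+1)\big)^2\dd r .
\]
The times within $\eps n$ of $0$ or of some $nt_i$ contribute $O(\sqrt\eps)$, and so do the sites with $|y|>\sqrt n/\eps$. On the rest, the local central limit theorem lets us replace the kernels by Gaussian ones. These are continuous, so we can average over blocks of $m$ sites and use \eqref{loceq}. The bracket therefore converges in probability to
\[
4\int_0^\infty\!\!\int_\R\Big(\sum_ia_iK_{t_i-r}(u)\mathbf 1_{r<t_i}\Big)^2\chi(\rho(r,u))\,\dd u\,\dd r .
\]
The martingale central limit theorem concludes the proof.
\end{proof}

The process \eqref{gauss} satisfies $\E(Z_t-Z_s)^2\le C|t-s|^{1/2}$, so it has a continuous version. Taking $f_n=h_0$ and using Lemma~\ref{l:tight}, we obtain (H2).

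\medskip\noindent\textbf{Verification of (H3).}
Choose
\[
F_k(x)=P_{s_k}h_0(x)+s_k^{1/4}\,|x/\sqrt{s_k}|^{1/4}.
\]
Write $s=s_k$ and $y=x/\sqrt s$. Since $g_k\le F_k$,
\[
P_{7s}g_k(x)\le P_{8s}h_0(x)+s^{1/4}\big(|y|^{1/4}+C\big)=F_{k+1}(x)+s^{1/4}\big(C-(8^{1/8}-1)|y|^{1/4}\big).
\]
By \eqref{incr}, \eqref{max} and dyadic chaining, the maximum of $|N^{g_k}_{7s}|$ over any interval of length $\sqrt s$ has $\psi$-norm at most $Cs^{1/4}$. The second bound in \eqref{max} now gives \eqref{goal}. By \eqref{restart}, hypothesis (H3) holds with
\[
H^k_t=\Phi_{s,t}g_k(0)-P_{t-s}g_k(0)+s^{1/4}\sum_xP_{t-s}(x)\,|x/\sqrt s|^{1/4}.
\]

\medskip\noindent\textbf{Verification of (H4).}
Rounding a $1$-Lipschitz function down to the nearest integer with the parity of $x$ gives an element of $\cH$. Hence $P_sh_0-2\le g_k\le F_k$, and $g_k$ has the same diffusive scaling limit as $P_sh_0$. By Proposition~\ref{p:clt}, the limit in (H4) is
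\[
Z^*_t=Z_t-D_t+\int_\R K_{t-1}(u)|u|^{1/4}\dd u ,
\]
where $D_t$ is the part of the integral \eqref{gauss} with $r\le1$. The last term is at most $t^{1/8}$. For $t\ge2$, the derivative $D'_t$ is a centred Gaussian variable of variance $O(t^{-5/2})$. So $\sup_{t\ge2}|D_t|\le|D_2|+\int_2^\infty|D'_t|\,\dd t$ has finite $\psi$-norm. This proves (H4) with $\sigma=0$.

\subsection{The asymmetric case}
Let $p>q$. Every $f\in\cH$ lies above the wedge $f(x_0)-|\cdot-x_0|$. So (P1) and Theorem~\ref{t:acg} give, for all $f\in\cH$, even $x_0$ and $t\ge1$,
\begin{equation}\label{wedge}
\big\lVert\big(f(x_0)+vt-\Phi_{0,t}f(x_0)\big)^+\big\rVert_\psi\le Ct^{1/3}.
\end{equation}
This implies \eqref{one}. The rescaled $h_0$ converges to $0$ in (F), and to the narrow wedge in (C). Theorem~\ref{t:ach} and Lemma~\ref{l:tight} therefore give (H2).

We also need an upper bound for a whole profile, which will follow from two lemmas. The first is a form of the identity of Rains \cite{Rai} and of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Landon and Sosoe \cite{LS} used such an identity to obtain tail bounds for the stochastic six vertex model and the exclusion process.

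\begin{lemma}\label{l:exp}
Let $1>u>u'>-1$. Let $f(0)=0$, and let the increments of $f$ be independent of each other and of the clocks, with mean $u$ to the left of $0$ and mean $u'$ to the right. With $\lambda=\operatorname{artanh}u-\operatorname{artanh}u'$,
\[
\E\exp\big(\lambda\,\Phi_{0,t}f(0)\big)\le\exp\big((u-u')vt\big).
\]
\end{lemma}

\begin{proof}
The initial densities are $\rho=(1+u)/2$ and $\rho'=(1+u')/2$, and $e^{2\lambda}=\frac{\rho(1-\rho')}{\rho'(1-\rho)}$. Consider the exclusion process on $\{1-L,\dots,L\}$ with reservoirs. At the left end particles enter at rate $p\rho$ and leave at rate $q(1-\rho)$. At the right end they enter at rate $q\rho'$ and leave at rate $p(1-\rho')$. Let $\nu$ be the initial product measure.

We apply to $\nu$ the forward operator of the measure $\E[e^{-2\lambda J_t};\eta_t=\cdot\,]$, and divide by $\nu(\eta)$. Each bond $(x,x+1)$ contributes $\gamma(\eta(x+1)-\eta(x))$. This includes the bond $(0,1)$, where the weights $e^{\mp2\lambda}$ cancel the ratio of the values of $\nu$. The two ends contribute $\gamma(\eta(1-L)-\rho)$ and $\gamma(\rho'-\eta(L))$.

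The sum is the constant $\gamma(\rho'-\rho)=(u-u')v$. So $\nu$ is an eigenmeasure, and $\E e^{-2\lambda J_t}=e^{(u-u')vt}$ in the finite system. Under the natural coupling, its current $J_t$ equals that of the infinite system for all large $L$. Fatou's lemma gives the claim.
\end{proof}

The second lemma uses a comparison with a blocking measure, an idea of Bal\'azs and Sepp\"al\"ainen \cite{BS}.

\begin{lemma}\label{l:max}
Let $f_1,f_2\in\cH$. Suppose that $f_2-f_1$ is nondecreasing, vanishes at $0$, and tends to $\pm\infty$ at $\pm\infty$. Then, with $C$ depending only on $p$,
\[
\Big\lVert\sup_x\big(\Phi_{0,t}(f_1\vee f_2)-\Phi_{0,t}f_1\vee\Phi_{0,t}f_2\big)(x)\Big\rVert_\psi\le C .
\]
\end{lemma}

\begin{proof}
Put $f_3=f_1\vee f_2$. By (P2), the corresponding particle configurations satisfy $\eta^1_t\le\eta^3_t\le\eta^2_t$. For $i\in\Z$, let $x_i(t)$ be the site at which $(\Phi_{0,t}f_2-\Phi_{0,t}f_1)/2$ steps from $i-1$ to $i$. These are the sites where $\eta^1_t$ and $\eta^2_t$ differ. Put $\omega_t(i)=\eta^3_t(x_i(t))$, so that $\omega_0=\mathbf 1_{\{i\ge1\}}$.

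A ring on the bond between two such sites changes neither $\eta^1$ nor $\eta^2$. Hence, given the paths of $\eta^1$ and $\eta^2$, the process $\omega$ is an exclusion process with rates $p,q$, whose bond $(i,i+1)$ is open only while $x_{i+1}=x_i+1$. If $q=0$, it never moves.

If $q>0$, let $\mu$ be the product measure with odds $(p/q)^i$ at site $i$. It is reversible for each bond, and $\mu(\{\omega_0\})>0$. So the law of $\omega_t$ is at most $\mu/\mu(\{\omega_0\})$. In both cases, for $j\ge1$,
\begin{equation}\label{block}
\PP\big(\omega_t(i)=1\text{ for some }i\le1-j,\text{ or }\omega_t(i)=0\text{ for some }i\ge j\big)\le C(q/p)^j .
\end{equation}

The function $\Phi_{0,t}f_3$ agrees with $\Phi_{0,t}f_1$ far to the left, and with $\Phi_{0,t}f_2$ far to the right. Let $x_i(t)\le x<x_{i+1}(t)$. Then $(\Phi_{0,t}f_3-\Phi_{0,t}f_1)(x)$ is twice the number of ones of $\omega_t$ in $(-\infty,i]$. Likewise, $(\Phi_{0,t}f_3-\Phi_{0,t}f_2)(x)$ is twice the number of zeros in $(i,\infty)$. If both numbers are at least $j$, then the event in \eqref{block} occurs, whatever the value of $i$.
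\end{proof}

\begin{proposition}\label{p:lin}
Fix $\mu_-\le\mu_+$ and $\eps>0$, and put $V(x)=\max\{\mu_-x,\mu_+x\}$. There is $C$ such that, for all large $t$ and all $f\in\cH$ with $f\le t^{-1/3}V$,
\[
\Big\lVert\sup_x\big(\Phi_{0,t}f(x)-vt-t^{-1/3}(V(x)+3\eps|x|)\big)^+\Big\rVert_\psi\le Ct^{1/3}.
\]
\end{proposition}

\begin{proof}
Write $\iota=t^{-1/3}$. We denote by $\mathcal O$ any random variable that does not depend on $x$ and has $\psi$-norm at most $Ct^{1/3}$.

Let $W_\mu\in\cH$ be two-sided random walks with $W_\mu(0)=0$ and increments of mean $\iota\mu$. We take them independent of the clocks, and coupled so that the increments increase with $\mu$. Hoeffding's lemma and the maximal inequality for exponential supermartingales give
\begin{equation}\label{walk}
|W_\mu(x)-\iota\mu x|\le\iota\eps|x|+\mathcal O\qquad\text{for all }x .
\end{equation}
By (P2), the same holds for $\Phi_{0,t}W_\mu-\Phi_{0,t}W_\mu(0)$, which has the law of $W_\mu$. Define
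\[
f_1=\begin{cases}W_{\mu_--\eps}&\text{on }x\le0,\\ W_{\mu_--2\eps}&\text{on }x\ge0,\end{cases}\qquad
f_2=\begin{cases}W_{\mu_++2\eps}&\text{on }x\le0,\\ W_{\mu_++\eps}&\text{on }x\ge0.\end{cases}
\]
By \eqref{walk}, $f\le f_1\vee f_2+\mathcal O$. So (P1) and Lemma~\ref{l:max} give
\[
\Phi_{0,t}f\le\Phi_{0,t}f_1\vee\Phi_{0,t}f_2+\mathcal O .
\]

Lemma~\ref{l:exp} applies to each $f_i$, with $u-u'=\iota\eps$ and $\iota\eps\le\lambda\le\iota\eps+C/t$. It gives $\E\exp(\lambda(\Phi_{0,t}f_i(0)-vt))\le C$, and so
\[
\Phi_{0,t}f_i(0)\le vt+\mathcal O .
\]

Finally, by (P2), the increments of $\Phi_{0,t}f_i$ lie between those of $\Phi_{0,t}W_{\mu_--2\eps}$ and those of $\Phi_{0,t}W_{\mu_++2\eps}$. Hence
\[
\Phi_{0,t}f_i(x)-\Phi_{0,t}f_i(0)\le\iota\big(V(x)+3\eps|x|\big)+\mathcal O .
\]
The last three displays prove the claim.
\end{proof}

\noindent\textbf{Verification of (H3).}
We take
\[
H^k_t=\pm(2/\gamma)^{1/3}\big(\Phi_{s_k,t}g_k(0)-vt\big),
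\]
and multiply $M_k$ and $\xi_k$ by $(2/\gamma)^{1/3}$. Write $s=s_k$ and $d=s^{2/3}=4^k$. In regime (F), fix $\alpha\in(\alpha_0,1/2)$. In regime (C), fix $c_0\in(0,1/2]$ with $h_0(x)\le C-2c_0|x|$. We choose the envelopes and check \eqref{goal} in the four cases.

\smallskip\noindent\emph{Flat, upper envelope.}
Let $F_k(x)=vs+s^{1/3}|x/d|^\alpha$. Then
\begin{equation}\label{margin}
F_{k+1}(x)=8vs+2^{1-2\alpha}s^{1/3}|x/d|^\alpha,\qquad\text{and}\quad 2^{1-2\alpha}>1 .
\end{equation}
For each $j\in\Z$ we have $F_k(x)\le vs+s^{1/3}(|j|^\alpha+1)+s^{-1/3}|x-jd|$. Apply Proposition~\ref{p:lin} with $t=7s$, centred at $jd$. It gives
\[
\Phi_{s,8s}g_k(x)\le8vs+s^{1/3}(|j|^\alpha+\zeta_j)\qquad\text{for }|x-jd|\le d,
\]
with $\orl{\zeta_j}\le C$. By \eqref{margin}, $\xi_k\le C+\sup_j(\zeta_j-c|j|^\alpha)^+$, and \eqref{max} gives \eqref{goal}.

\smallskip\noindent\emph{Flat, lower envelope.}
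Let $F_k(x)=vs-s^{1/3}|x/d|^\alpha$ on $d\Z$, and $F_k=-\infty$ elsewhere. Only the points of $4d\Z$ enter $\xi_k$. We apply \eqref{wedge} at each of them, and conclude as before from $2^{1-2\alpha}>1$ and \eqref{max}.

\smallskip\noindent\emph{Curved, upper envelope.}
Let $F_k(x)=vs-c_0s^{-1/3}|x|$. This lies below each of the two lines $vs\pm c_0s^{-1/3}x$. Apply Proposition~\ref{p:lin} to both, with $t=7s$, $\mu_-=\mu_+=\pm7^{1/3}c_0$ and $3\eps=7^{1/3}c_0/2$. We obtain
\[
\Phi_{s,8s}g_k(x)\le8vs-\tfrac12c_0s^{-1/3}|x|+s^{1/3}\zeta=F_{k+1}(x)+s^{1/3}\zeta,\qquad\orl\zeta\le C .
\]

\smallskip\noindent\emph{Curved, lower envelope.}
Let $F_k(0)=vs$, and $F_k=-\infty$ elsewhere. Then \eqref{goal} follows from \eqref{wedge} at $x_0=0$.

\medskip\noindent\textbf{Verification of (H4).}
Apply Theorem~\ref{t:ach} with $n=s_k$ and $f_n=g_k-2\lfloor vs_k/2\rfloor$. Up to an error of at most $2$, the upper $g_k$ equals the $1$-Lipschitz function $\min\{F_k,vs+|x|\}$. Up to the same error, the lower $g_k$ equals $\sup_y\{F_k(y)-|x-y|\}$. In the four cases, in order, the rescaled profiles therefore converge to the following functions $F$:
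\begin{itemize}
\item[(a)] $c|y|^\alpha$;
\item[(b)] $-c|y|^\alpha$ on a lattice $c'\Z$, and $-\infty$ elsewhere;
\item[(c)] $-c|y|$;
\item[(d)] the narrow wedge.
\end{itemize}
Here $c,c'$ are positive constants. Thus $Z^*_t=\pm Z^F_{t-1}$. We take $\sigma=1$, and build $Z^F$ and $Z$ from the same landscape. In case (d) they coincide.

In the other cases, put $F_U(y)=U^{-1/3}F(U^{2/3}y)$. By scaling, $U^{-1/3}\sup_{u\in[U,2U]}|Z^F_u-Z_u|$ has the law of $\sup_{u\in[1,2]}|Z^{F_U}_u-Z_u|$. We claim that there is $\vartheta>0$ such that, for large $U$,
\begin{equation}\label{forget}
\sup_{u\in[1,2]}|Z^{F_U}_u-Z_u|\le CG^3U^{-\vartheta}.
\end{equation}
By (L3), all maximizers involved satisfy $|y|\le CG$.

In case (a), evaluating at a maximizer for $F_U$ gives
\[
0\le Z^{F_U}_u-Z_u\le CG\,U^{-(1-2\alpha)/3}.
\]

In case (b), we move a maximizer for $Z_u$ to the nearest point of $c'U^{-2/3}\Z$. By (L3),
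\[
0\le Z_u-Z^{F_U}_u\le CG\,U^{-(1-2\alpha)/3}+CG^2U^{-2/9}.
\]

In case (c), a maximizer $y$ for $F_U$ satisfies
\[
cU^{1/3}|y|\le\cL(y,0;0,u)-\cL(0,0;0,u)\le CG^2 .
\]
So $|y|\le CG^2U^{-1/3}$. By (L3), the middle term is also at most $CG^2|y|^{1/3}$, and it bounds $Z^{F_U}_u-Z_u\ge0$. This proves \eqref{forget}.

By \eqref{forget} and the tail of $G$,
\[
\PP\Big(\sup_{u\in[U,2U]}|Z^F_u-Z_u|>\delta U^{1/3}\Big)\le C\exp\big(-c\,\delta^{1/2}U^{\vartheta/2}\big).
\]
Summing over $U=2^i(R-1)$, $i\ge0$, gives (H4). The proof of Theorem~\ref{t:main} is complete. \qed

\medskip\noindent\textbf{Convergence of the mean.}
In (F) and (C) we have $h_0(x)\le Ct^{1/3}+t^{-1/3}|x|$ for all $t\ge1$. Proposition~\ref{p:lin} and \eqref{wedge} then give $\orl{H_t}\le Ct^{1/3}$ for large $t$. Together with (H2), this yields $\E H_t/t^{1/3}\to\E Z_1$, which completes the proof of Corollary~\ref{c:mean}.

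\begin{thebibliography}{99}
\bibitem{ACG} A. Aggarwal, I. Corwin and P. Ghosal. The ASEP speed process. \emph{Adv. Math.} 422 (2023), 109004.
\bibitem{ACH1} A. Aggarwal, I. Corwin and M. Hegde. Scaling limit of the colored ASEP and stochastic six-vertex models. arXiv:2403.01341.
\bibitem{ACH2} A. Aggarwal, I. Corwin and M. Hegde. KPZ fixed point convergence of the ASEP and stochastic six-vertex models. arXiv:2412.18117.
\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard and F. P\`ene. Persistence probabilities for stationary increment processes. \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{AS} F. Aurzada and T. Simon. Persistence probabilities and exponents. In \emph{L\'evy Matters V}, Springer, 2015.
\bibitem{BS} M. Bal\'azs and T. Sepp\"al\"ainen. Fluctuation bounds for the asymmetric simple exclusion process. \emph{ALEA} 6 (2009).
\bibitem{BGH} E. Bates, S. Ganguly and A. Hammond. Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. \emph{Electron. J. Probab.} 27 (2022).
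\bibitem{BMS} A. J. Bray, S. N. Majumdar and G. Schehr. Persistence and first-passage properties in nonequilibrium systems. \emph{Adv. Phys.} 62 (2013).
\bibitem{CH} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014).
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem{DV} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.
\bibitem{DM15} A. Dembo and S. Mukherjee. No zero-crossings for random polynomials and the heat equation. \emph{Ann. Probab.} 43 (2015).
\bibitem{DM17} A. Dembo and S. Mukherjee. Persistence of Gaussian processes: non-summable correlations. \emph{Probab. Theory Related Fields} 169 (2017). arXiv:1508.06659.
\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.
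\bibitem{EFX} D. Erhard, T. Franco and T. Xu. Nonequilibrium joint fluctuations for current and occupation time in the symmetric exclusion process. arXiv preprint, 2023.
\bibitem{Joh} K. Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.} 242 (2003).
\bibitem{KK} H. Kallabis and J. Krug. Persistence of Kardar--Parisi--Zhang interfaces. \emph{Europhys. Lett.} 45 (1999).
\bibitem{Krug} J. Krug, H. Kallabis, S. N. Majumdar, S. J. Cornell, A. J. Bray and C. Sire. Persistence exponents for fluctuating interfaces. \emph{Phys. Rev. E} 56 (1997).
\bibitem{LS} B. Landon and P. Sosoe. Tail estimates for the stationary stochastic six vertex model and ASEP. arXiv:2308.16812.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Led} M. Ledoux. A law of the iterated logarithm for directed last passage percolation. \emph{J. Theoret. Probab.} 31 (2018).
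\bibitem{Lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik. The KPZ fixed point. \emph{Acta Math.} 227 (2021).
\bibitem{Mol} G. M. Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205 (1999).
\bibitem{QS} J. Quastel and S. Sarkar. Convergence of exclusion processes and the KPZ equation to the KPZ fixed point. \emph{J. Amer. Math. Soc.} 36 (2023).
\bibitem{Rai} E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.
\bibitem{Sak} H. Sakagawa. Persistence probability for a class of Gaussian processes related to random interface models. \emph{Adv. in Appl. Probab.} 47 (2015).
\bibitem{TS} K. A. Takeuchi and M. Sano. Evidence for geometry-dependent universal fluctuations of the Kardar--Parisi--Zhang interfaces in liquid-crystal turbulence. \emph{J. Stat. Phys.} 147 (2012).
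\end{thebibliography}

\end{document}
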